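# Near-optimal excitation allocation for generic identifiability of linear dynamic networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng, Shi and Van den Hof characterize generic identifiability by pseudotree coverings and use these coverings to place excitation signals. We show that their bound and their algorithm can be off by a factor linear in the number $n$ of vertices. We give a different characterization, by weighted spanning forests, and a polynomial-time allocation within a factor $\min\{1+\ln n,\,(d-1)\Delta+1\}$ of the optimum. Here $d$ and $\Delta$ are the maximum in-degree and out-degree. Unless P = NP, the logarithmic factor is asymptotically optimal for every fixed $d\ge2$, and the degree factor is optimal up to $O(\log\Delta)$ when $d\ge\log_2\Delta+4$. We also treat arbitrary partial measurement, which their paper leaves open, and obtain the factor $d\Delta+1$ for generic global identifiability.

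## 1. The problem and previous results

Let $\mathcal G=(V,E)$ be a simple digraph with $n$ vertices, none of them isolated. Each edge $i\to j$ carries an independent unknown transfer function $G_{ji}$, called a module. Write $P_j=N^-(j)$ for the set of in-neighbours of $j$, and $N^+(j)$ for its out-neighbours. Put $N^-(X)=\bigcup_{j\in X}P_j$.

Let $b(U,P)$ be the maximum number of vertex-disjoint paths from $U$ to $P$, with one-vertex paths allowed. Call $U$ **identifying** if
$$b(U,P_j)=|P_j|\qquad\text{for all }j\in V. \tag{1}$$

In the setting of [1], all vertices are measured, $\mathcal G$ is the extended graph, and a set $U_0$ of $p$ vertices is already stimulated by noise. By [1, Lemma 2], exciting $R$ makes the model set generically identifiable if and only if $U_0\cup R$ is identifying. Let $K$ be the least size of such an $R$.

A *pseudotree* is a connected subgraph with at least one edge and all in-degrees at most one. A *disjoint covering* partitions $E$ into pseudotrees so that all edges leaving any one vertex lie in the same pseudotree.

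The main theorem of [1] says that $U$ is identifying if and only if some disjoint covering has the vertices of $U$ as roots of distinct pseudotrees, and (1) holds at the vertices of the remaining pseudotrees. Its quantitative consequence [1, Corollary 2] is
$$\max\{\#\text{sources},\,d\}-p\ \le\ K\ \le\ \kappa-p, \tag{2}$$
where $\kappa$ is the least size of a disjoint covering. The algorithm of [1] merges pseudotrees, excites their roots, and then discards unnecessary roots.

Dreef et al. [2] extend this method to networks with known modules, again without an optimality guarantee. For partial excitation and measurement, the known results include:

- necessary conditions, and results for trees and cycles [4];
- conditions for acyclic networks [5];
- a test for generic *local* identifiability [6];
- Hansson's recent proof that generic local identifiability does not imply generic global identifiability [7].

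I know of no earlier approximation guarantee or hardness theorem for these allocation problems.

## 2. New results

For $S\subseteq V$, let $W_j(S)$ be the set of vertices of $\mathcal G-S$ that have a path to $P_j$ in $\mathcal G-S$. Write $x(W)=\sum_{v\in W}x_v$. A **fractional allocation** is a vector $x\in[0,1]^V$, equal to $1$ on $U_0$, such that
$$|S|+x(W_j(S))\ge |P_j|\qquad\text{for all }j\text{ and }S. \tag{3}$$
Let $\lambda=\lambda(\mathcal G,U_0)$ be the minimum of $x(V\setminus U_0)$ over fractional allocations.

An *out-forest* is a union of vertex-disjoint trees directed away from their roots. In an out-forest, $D_v$ denotes $v$ together with its descendants.

**Theorem 1 (full measurement).**

(a) A set $U\supseteq U_0$ is identifying if and only if there are a fractional allocation $x$ and a spanning out-forest of $\mathcal G$ with root set $U$ such that
$$(d-1)\Delta\cdot x(D_v)<1\qquad\text{for every }v\notin U.$$

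(b) With $\alpha=\min\{1+\ln n,\ (d-1)\Delta+1\}$,
$$\max\{\#\text{sources},\,d\}-p\ \le\ \lambda\ \le\ K\ \le\ \alpha\lambda .$$
Both $\lambda$ and an allocation of size at most $\alpha\lambda$ can be computed in deterministic polynomial time.

Now suppose that only $M\subseteq V$ is measured and that $B\subseteq V$ is excited. As in [4, 6], the data are the submatrix $T_{M,B}$ of $T=(I-G)^{-1}$, and noise is not used. Admissible models have all principal minors of $I-G$ nonzero. This is automatic under the assumptions of [1], namely strictly proper modules or no algebraic loops.

"Generic" means outside the zero set of a nonzero polynomial in the modules. Let $K_M$ be the least $|B|$ such that, for generic $G$, no other admissible model on $\mathcal G$ has the same data. Let $K_M^{\rm loc}$ be the analogous minimum for local uniqueness.

**Theorem 2 (arbitrary measurement).** Suppose that $b(N^+(i),M)=|N^+(i)|$ for all $i$; otherwise no allocation exists. Put $Y=V\setminus M$ and $\Lambda=|Y|+\lambda(\mathcal G,Y)$. Then
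$$\Lambda\le K_M^{\rm loc}\le K_M\le\beta\Lambda,\qquad 
\beta=\min\bigl\{d\Delta+1,\ \max\{1+\ln n,\ d^2+d+1\}\bigr\}.$$
An allocation of size at most $\beta\Lambda$ can be computed in deterministic polynomial time.

In particular, although the local and global notions differ [7], their optimal costs differ by at most the factor $\beta$. Reversing all edges gives the corresponding results for sensor placement.

**Theorem 3 (optimality).** The following hold already with full measurement and $U_0=\emptyset$.

(a) For every $\varepsilon>0$, approximating the minimum allocation within $(1-\varepsilon)\ln n$ is NP-hard. This holds for networks with $d\le2$, and for acyclic networks with $d\le3$.

(b) There is an absolute constant $c>0$ with the following property. Fix $d\ge5$ and $\Delta\ge2$. Unless P = NP, no polynomial-time algorithm has approximation ratio below
$$c\,d\,\Delta^{1-2/(d-2)}/\log_2\Delta$$
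on acyclic networks with in-degree at most $d$ and out-degree at most $\Delta$.

(c) For $d\ge3$ and $\Delta\ge2$, the supremum of $K/\lambda$ over such networks is at least $(d-1)\lfloor\Delta/2\rfloor/4$.

For $d=1$, Theorem 1 is exact. For every fixed $d\ge2$, the approximation threshold is therefore $(1\pm o(1))\ln n$, with either full or arbitrary measurement.

**Proposition 4 (comparison with pseudotrees).** For $U_0=\emptyset$, there are arbitrarily large acyclic networks of each of the following kinds.

(a) $d=\Delta=2$ and $K=2$, but $\kappa>n/6$.

(b) $K=3$, but the algorithm of [1], including its discarding step, uses more than $n/3$ signals.

On the networks in (a), Theorem 1 uses at most six signals.

**Credit for methods.** The logarithmic bound follows Wolsey's greedy analysis [8], which is also used for source location problems [9]. Scaling a fractional solution to pierce unions of a few subtrees is an idea from Alon [10]. Eliminating unmeasured vertices is the "immersion" of [11]. The external hardness theorems are stated in Section 5.

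## 3. Proof of Theorem 1

### 3.1 The linear program

Fix $j$ and $x$. Build a flow network with source $\sigma$, sink $\omega$, and two nodes $v^-,v^+$ for each $v\in V$. Its arcs are:

- $\sigma\to v^-$, of capacity $x_v$;
- $v^-\to v^+$, of capacity $1$;
- $u^+\to v^-$ for $(u,v)\in E$, of infinite capacity;
- $v^+\to\omega$ for $v\in P_j$, of infinite capacity.

After the arcs $v^-\to v^+$ with $v\in S$ are deleted, the source arcs that still lead to $\omega$ are exactly those of $W_j(S)$. The maximum flow is therefore
$$\min_S\bigl(|S|+x(W_j(S))\bigr).$$
So (3) asks for a flow of value $|P_j|$ for each $j$, and $\lambda$ is the value of a linear program of polynomial size.

For $x=\mathbf 1_U$, integrality of flows shows that the maximum flow is $b(U,P_j)$. Hence $U$ is identifying exactly when $\mathbf 1_U$ satisfies (3). This gives $\lambda\le K$.

Taking $S=\emptyset$ in (3) gives $x(V)\ge d$. Next, let $C$ be a *source component*, that is, a strongly connected component with no entering edge. Since there are no isolated vertices, some $v\in C$ lies in some $P_j$. For $S=P_j\setminus\{v\}$ we have $W_j(S)\subseteq C$, so
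$$x(C)\ge1. \tag{4}$$
These two observations prove the leftmost inequality in (b).

### 3.2 The forest characterization

If $U$ is identifying, every vertex with an out-neighbour is reachable from $U$, and hence so is every vertex. Take any spanning out-forest with root set $U$, and take $x=\mathbf 1_U$. Then $x(D_v)=0$ for all $v\notin U$.

Conversely, suppose that $x$ and the forest exist but $U$ is not identifying. Then there are $j$ and $S_0$ with
$$|S_0|+|U\cap W_j(S_0)|<|P_j|.$$
Put $S=S_0\cup(U\cap W_j(S_0))$ and $W=W_j(S)$. Then
$$|S|\le d-1,\qquad W\cap U=\emptyset,\qquad x(W)\ge|P_j|-|S|\ge1.$$
By the definition of $W$, every edge entering $W$ from outside has its tail in $S$.

Start at any $w\in W$ and walk towards its root. The walk leaves $W$, because the root belongs to $U$. Hence $w\in D_v$ for some child $v$ of a vertex of $S$.

There are at most $(d-1)\Delta$ such children, and their sets $D_v$ cover $W$. Since $x(W)\ge1$, one of them satisfies $(d-1)\Delta\,x(D_v)\ge1$. This contradiction proves (a).

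### 3.3 The factor $(d-1)\Delta+1$

Take an optimal fractional allocation $x$. Add to $U_0$ one vertex from each source component disjoint from $U_0$. By (4), this adds at most $\lambda$ vertices. Every vertex is reachable from the resulting set, so it is the root set of a spanning out-forest.

Process the non-roots, taking children before parents. At $v$, compute $D_v$ in the current forest. If $(d-1)\Delta\,x(D_v)\ge1$, delete the forest edge entering $v$ and make $v$ a root.

The detached sets are pairwise disjoint and avoid $U_0$, so there are at most $(d-1)\Delta\lambda$ of them. A set $D_v$ does not change after $v$ is processed, so the final forest satisfies the condition in (a). Its root set is therefore identifying, and it has at most $((d-1)\Delta+1)\lambda$ vertices outside $U_0$.

### 3.4 The factor $1+\ln n$

Keep $x$ optimal and let $U\supseteq U_0$. Let $A_j$ be the set of vertices whose addition to $U$ increases $b(U,P_j)$. We claim that
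$$x(A_j)\ge |P_j|-b(U,P_j). \tag{5}$$

Take a maximum flow for $\mathbf 1_U$. Let $Z$ be the set of nodes that can reach $\omega$ in the residual network, so $\sigma\notin Z$. Put $A=\{v:v^-\in Z\}$.

Suppose $v\in A\cap U$. Then $\sigma\to v^-$ is saturated. Consequently $v^-\to v^+$ is saturated and no other flow enters $v^-$. The only residual arc leaving $v^-$ then goes to $\sigma$, which contradicts $v^-\in Z$. Thus $A\cap U=\emptyset$. Adding any $v\in A$ to $U$ creates an augmenting path, so $A\subseteq A_j$.

The arcs entering $Z$ form a minimum cut, of capacity $b(U,P_j)$. With the capacities given by $x$, the same cut has capacity $b(U,P_j)+x(A)$. This is at least $|P_j|$, which proves (5).

Define the deficit $\delta(U)=\sum_j(|P_j|-b(U,P_j))$. Adding $v$ lowers it by $\mu(v)=|\{j:v\in A_j\}|\le n$. Summing (5) gives
$$\delta(U)\le\sum_{v\notin U}x_v\mu(v)\le\lambda\max_v\mu(v).$$

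Start at $U_0$ and repeatedly add a vertex maximizing $\mu$, until the deficit is zero. The initial deficit is at most $n\lambda$. A step from deficit $\delta>0$ lowers it by at least $\max\{1,\delta/\lambda\}$. The number of steps is therefore at most
$$\int_0^{n\lambda}\min\{1,\lambda/s\}\,ds=\lambda(1+\ln n).$$
Taking the smaller of the two allocations proves Theorem 1. ∎

This last argument works for any $n$ target sets $P_j$. It therefore also gives the factor $1+\ln n$ for the path condition with known modules in [2].

## 4. Proof of Theorem 2

We use the standard fact that the generic rank of $T_{P,U}$ is $b(U,P)$ [3, 16].

### 4.1 The lower bound

The following three necessary conditions are known [3, 4]. We recall why they are necessary even for local identifiability.

1. **$Y\subseteq B$.** Rescaling the signal at a vertex outside $B\cup M$ changes $G$ without changing the data.
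2. **$B$ is identifying.** Otherwise there is a nonzero row vector $\eta$, supported on some $P_j$, with $\eta T_{V,B}=0$. Add a small multiple of $\eta$ to row $j$ of $G$, obtaining $G'$. Then $T'-T=T'(G'-G)T$ vanishes on the columns $B$.
3. **$b(N^+(i),M)=|N^+(i)|$ for all $i$.** This is the transpose of the preceding argument.

For transfer functions, $\eta$ may be scaled to be stable and strictly proper. Conditions 1 and 2, together with Theorem 1 for $U_0=Y$, give $\Lambda\le K_M^{\rm loc}$.

### 4.2 Recovering the modules entering $Y$

We give two ways to recover $G_{Y,V}$. In both, $Y$ is excited.

**First construction.** For each $i\in N^-(Y)$, excite $i$ and all its out-neighbours. At least one of those out-neighbours is already in $Y$, so this adds at most $d\Delta|Y|$ vertices in total. From $T=I+TG$,
$$T_{M,i}-I_{M,i}=T_{M,N^+(i)}\,G_{N^+(i),i}.$$
All the entries of $T$ here are data. By condition 3, the coefficient matrix generically has full column rank. This determines every module leaving $i$, and hence $G_{Y,V}$.

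**Second construction.** For $i\in N^-(Y)$, put $Y_i=N^+(i)\cap Y$. Choose vertex-disjoint paths from all of $N^+(i)$ to $M$, each stopped at its first vertex in $M$. Let $M_i$ be the set of endpoints of the paths that start in $Y_i$. Then $|M_i|=|Y_i|$. Also $M_i\cap N^+(i)=\emptyset$, because each vertex of $N^+(i)$ starts its own path.

Excite $N^-(Y)$ and every $N^-(M_i)$. Since $\sum_i|Y_i|\le d|Y|$, this adds at most $(d+d^2)|Y|$ vertices.

Define the $M\times V$ matrix
$$\Phi=G_{M,V}+G_{M,Y}(I-G_{Y,Y})^{-1}G_{Y,V}.$$
Then
$$\Phi_{M,Y}=G_{M,Y}(I-G_{Y,Y})^{-1},\qquad 
\Phi=G_{M,V}+\Phi_{M,Y}G_{Y,V}. \tag{6}$$
The rows $Y$ and $M$ of $T=I+GT$ give
$$T_{Y,V}=(I-G_{Y,Y})^{-1}(I_{Y,V}+G_{Y,M}T_{M,V}), \tag{7}$$
$$T_{M,V}=I_{M,V}+\Phi_{M,M}T_{M,V}+\Phi_{M,Y}I_{Y,V}. \tag{8}$$

Fix $u\in M_i$. The row $\Phi_{u,M}$ is supported on $J=M\cap(P_u\cup N^-(Y))$, and every vertex of $J$ is both measured and excited. The columns $J$ and $Y$ of (8) read
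$$T_{u,J}-I_{u,J}=\Phi_{u,J}T_{J,J},\qquad 
\Phi_{u,Y}=T_{u,Y}-\Phi_{u,J}T_{J,Y}.$$
The matrix $T_{J,J}$ is generically invertible, since it is the identity at $G=0$. So the data determine the entire row $\Phi_{u,V}$.

Because $G_{M_i,i}=0$, equation (6) gives
$$\Phi_{M_i,i}=\Phi_{M_i,Y_i}\,G_{Y_i,i}.$$
If the modules on the chosen paths are set to $1$ and all others to $0$, then $\Phi_{M_i,Y_i}$ is a permutation matrix. It is therefore generically invertible. This determines $G_{Y_i,i}$ for every $i$, and hence $G_{Y,V}$.

### 4.3 Recovering the remaining modules

Let $B$ consist of $Y$, the smaller of the two additional sets above, and the allocation given by Theorem 1 for $U_0=Y$.

Once $G_{Y,V}$ is known, (7) determines $T_{Y,B}$, so all of $T_{V,B}$ is known. For every $j$,
$$T_{j,B}-I_{j,B}=G_{j,P_j}T_{P_j,B}.$$
Since $B$ is identifying, $T_{P_j,B}$ generically has full row rank. This determines $G$.

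Every identity used above holds for every admissible model. At each stage, the coefficient matrix is determined by the data and the earlier stages. Thus *any* admissible model with the same data as a generic $G$ equals $G$, so the uniqueness is global.

Finally,
$$|B|\le\bigl(1+d\min\{\Delta,d+1\}\bigr)|Y|+\alpha\lambda(\mathcal G,Y)\le\beta\Lambda.\qquad∎$$

## 5. Proof of Theorem 3

For a family $\mathcal H$ of nonempty subsets of $X$, let $\tau(\mathcal H)$ be the least size of a *hitting set*, a set that meets every member. We assume that every element lies in some member.

A minimization problem has *gap $\gamma$* if a polynomial-time reduction from SAT outputs an instance and a number $a\ge1$ with the following property. The optimum is at most $a$ for satisfiable formulas and at least $\gamma a$ otherwise.

We use three published results.

**(H1) Dinur–Steurer [12], using Moshkovitz's reduction [13].** Set cover, equivalently hitting set, is NP-hard to approximate within $(1-\varepsilon)\ln N$, where $N$ is the instance size. One may take $N=\sum_{H\in\mathcal H}|H|$, since in their reduction the number of covering sets can be an arbitrarily small fixed power of the universe size.

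**(H2) Dinur–Guruswami–Khot–Regev [14].** For $r\ge3$ and $\varepsilon>0$, hitting set with sets of size $r$ has gap $r-1-\varepsilon$. In particular, sets of size at most $r$ give gap $r/2$ for every $r\ge1$, the cases $r\le2$ being trivial.

**(H3) Chan [15, Theorem 1.1].** Let $k\ge3$, let $\Gamma$ be a finite abelian group, and let $C\le\Gamma^k$ be a subgroup whose coordinates are uniform and pairwise independent. Consider lists of constraints, each requiring a $k$-tuple of variables to lie in a given coset of $C$. For every $\varepsilon>0$, it is NP-hard to distinguish a maximum satisfied fraction of at least $1-\varepsilon$ from one of at most $|C|/|\Gamma|^k+\varepsilon$.

For a prime power $q\ge k$, apply (H3) to the evaluations of affine polynomials at $k$ distinct points of $\mathbb F_q$. Then $|C|=q^2$. Taking $\varepsilon=q^{2-k}$, it is NP-hard to distinguish
$$\text{value}\ge1-1/q\qquad\text{from}\qquad\text{value}\le2q^{2-k}. \tag{9}$$

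### 5.1 Encoding hitting sets in networks

A **$(k,q)$-system** is a set family whose ground set is partitioned into *groups* of size at most $q$, with each member meeting at most $k$ groups.

**Lemma 5.** For $k\ge2$, a $(k,q)$-system of size $N$ can be converted in polynomial time into an acyclic network with $O(kN)$ vertices, in-degree at most $k+1$, out-degree at most $2q$, and
$$K=k+\tau(\mathcal H).$$
Any identifying set $U$ efficiently yields a hitting set of size at most $|U|-k$.

*Proof.* If a member meets only one group, add to it a private element in a new singleton group. This preserves $\tau$, since a private element can be replaced by any other element of its set. Let the groups be $X_1,\dots,X_g$. The network has three parts.

- **Rails.** Take $k$ disjoint paths $r_{\ell,1}\to\dots\to r_{\ell,g}$. For each $i$, add a vertex $s_i$ with in-neighbours $r_{1,i},\dots,r_{k,i}$.
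- **Elements.** For each $e\in X_i$, add two paths $Q_e,Q'_e$, with an edge from $s_i$ to the first vertex of each. They have one vertex for each $H\ni e$, denoted $e_H$ and $e'_H$ respectively. Let $\hat e$ be the first vertex of $Q_e$.
- **Sets.** Order each $H$ as $e^1,\dots,e^h$, with $e^1,e^2$ in different groups. Put $z_1=e^1_H$. For $2\le a\le h$, add a new vertex $z_a$, private to $H$, with in-neighbours $z_{a-1}$ and $e^a_H$. Choose one representative $f\in H$ from each group that $H$ meets. Add a sink $t_H$ whose in-neighbours are $z_h$ and the vertices $f'_H$ of these representatives.

The network is acyclic and satisfies the size and degree bounds. Its $k$ sources belong to every identifying set.

These sources alone satisfy (1) at every vertex other than the $t_H$. Indeed, they reach every vertex, which handles in-degree one. The rails handle the $s_i$. Moreover, any set of at most $k$ vertices $s_i$ can be reached disjointly, using one rail for each. For $z_a$, choose $a'\in\{1,2\}$ with $a'<a$ such that $e^{a'}$ and $e^a$ lie in different groups. Reach $z_{a-1}$ through $Q_{e^{a'}}$, and reach $e^a_H$ through $Q_{e^a}$.

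Given a hitting set $L$, also excite $\hat e$ for every $e\in L$. For each $H$, some $e\in L\cap H$ supplies a path from $\hat e$ to $z_h$. The sources supply disjoint paths to the vertices $f'_H$ through the paths $Q'_f$, and these avoid the path from $\hat e$. Hence $K\le k+\tau$.

Conversely, let $U$ be identifying and put $S=\{s_i:X_i\cap H\ne\emptyset\}$. Since $|S|<|P_{t_H}|$, the set $U$ meets $W_{t_H}(S)$. So $U$ contains a vertex of $Q_e\cup Q'_e$ for some $e\in H$, or one of the private vertices $z_a$ of $H$. Map vertices of $Q_e\cup Q'_e$ to $e$, and map private vertices of $H$ to any element of $H$. The image of $U$ is a hitting set of size at most $|U|-k$. ∎

### 5.2 Part (a)

Any set family is a $(2,|X|)$-system with a single group. Lemma 5 gives an acyclic network with $d\le3$, $n=O(N)$ and $K=\tau+2$.

For $d\le2$, first add private elements so that every set has at least two elements. Take a source $s$, a vertex for each $e\in X$, and all edges $s\to e$. For each $H=\{e^1,\dots,e^h\}$, add a private directed cycle $z_1\to\dots\to z_h\to z_1$ and the edges $e^a\to z_a$. Thus $P_{z_a}=\{e^a,z_{a-1}\}$, with indices modulo $h$.

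Suppose that $s$ and some $e^i\in H$ are excited. For $a\ne i$, use the paths $s\to e^a$ and $e^i\to z_i\to\dots\to z_{a-1}$. For $a=i$, use the one-vertex path $e^i$ and the path $s\to e^{i-1}\to z_{i-1}$. Hence $s$ together with any hitting set is identifying.

Conversely, an identifying set contains $s$. For each $H$, it also contains a vertex of $H$ or of its cycle, since these and $s$ are the only vertices that reach $P_{z_a}$. Replacing cycle vertices by elements of their sets gives a hitting set. So $K=\tau+1$ and $n=O(N)$.

In either construction, a $(1-\varepsilon)\ln n$ approximation gives a $(1-\varepsilon/2)\ln N$ approximation for hitting set once $\tau$ exceeds a constant depending on $\varepsilon$. Smaller optima can be found by enumeration. Now apply (H1). ∎

### 5.3 Part (b)

**Lemma 6.** For a fixed prime power $q$ and $3\le k\le q$, hitting set on $(k+1,q)$-systems has gap $q^{1-2/k}/8$.

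*Proof.* Take an instance of (9) with $m$ constraints. We first build a weighted system.

For each variable $v$, create the group $\{(v,a):a\in\mathbb F_q\}$. Give each of its elements weight equal to the number of occurrences of $v$. For each constraint, create a singleton group containing an *escape element* of weight $kq$.

For a constraint, regard each satisfying assignment of its variables as a set of pairs $(v,a)$. For every set $J$ of pairs on those variables that meets all the satisfying assignments, put $J$ together with the escape element into the family. This gives at most $2^{kq}$ members per constraint.

A set $L$ hits all these members if and only if it contains the escape element or an entire satisfying assignment. Sufficiency is clear. For necessity, if $L$ contains neither, take $J$ to be the set of pairs on those variables that are not in $L$.

If the value is at least $1-1/q$, choose an optimal assignment and the escape elements of the violated constraints. The total weight is at most $km+(m/q)kq=2km$.

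Now suppose that the value is at most $2q^{2-k}$. Put $\ell=q^{1-2/k}/2$, and suppose that a hitting set $L$ has weight at most $km\ell/2$. Let $L_v=\{a:(v,a)\in L\}$. Charge each constraint the sum of $|L_v|$ over its $k$ positions, plus $kq$ if its escape element is in $L$.

The charges sum to the weight of $L$, so at least half of the constraints have charge at most $k\ell$. Such a constraint does not use its escape element, because $\ell<q$. Its lists therefore contain a satisfying assignment. By the AM–GM inequality, the product of their sizes is at most $\ell^k$.

Assign each variable an independent uniform value from its list, or an arbitrary value if the list is empty. The expected satisfied fraction is at least
$$\tfrac12\ell^{-k}=2^{k-1}q^{2-k}>2q^{2-k},$$
a contradiction. So the weighted problem has gap $\ell/4$.

To remove the weights, replace each group of weight $w$ by $w$ copies. Replace each member of the family by all its versions obtained by choosing one copy of each group that it meets. This takes polynomial time because $k$ is fixed.

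Duplicating a weighted hitting set gives a hitting set whose size equals that weight. Conversely, given a hitting set of the new system, choose for each original group a copy containing the fewest selected elements. Those selections form a weighted hitting set of no greater cost. So the two optima are equal. ∎

We now amplify the gap. Let $\mathcal H$ be a $(k+1,q)$-system, and let $\mathcal F$ be a family of sets of size at most $r$. Take a disjoint copy $\mathcal H_z$ of $\mathcal H$ for each ground element $z$ of $\mathcal F$. Form all unions
$$\bigcup_{z\in F}H_z\qquad(F\in\mathcal F,\ H_z\in\mathcal H_z).$$
They form an $(r(k+1),q)$-system, of polynomial size for fixed $r$.

A set hits all these unions exactly when the indices $z$ for which it hits all of $\mathcal H_z$ form a hitting set of $\mathcal F$. The optimum is therefore $\tau(\mathcal F)\tau(\mathcal H)$. Applying (H2) and Lemma 6 to the same SAT formula gives gap $rq^{1-2/k}/16$.

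Suppose $\Delta\ge16$. Let $q$ be the largest power of two with $2q\le\Delta$, and put
$$k=\min\{d-2,\log_2q\}\ge3,\qquad r=\left\lfloor\frac{d-1}{k+1}\right\rfloor\ge1.$$
The product is a $(d-1,q)$-system. Take $d$ disjoint copies of it and apply Lemma 5. The resulting network meets the degree bounds, and the additive term $d-1$ reduces the gap by at most a factor of two. Finally,
$$q>\frac\Delta4,\qquad r\ge\frac{d-1}{2\log_2\Delta},\qquad q^{-2/k}\ge\frac14\Delta^{-2/(d-2)}.$$
These inequalities give the asserted gap.

If $\Delta<16$, use (H2) alone, with $r=d-1$ and singleton groups. Taking $d$ copies and applying Lemma 5 gives gap $(d-1)/4$ with out-degree two. This suffices for small enough $c$. ∎

### 5.4 Part (c)

Put $k=d-1$, $q=\lfloor\Delta/2\rfloor$ and $h=\lceil kq/2\rceil$. Take $k$ groups of size $q$ and the family of all $h$-subsets of their union. Its hitting number is $kq-h+1\ge h$. Apply Lemma 5 to $t$ disjoint copies, so that $K\ge th$.

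Put $x=1$ on the sources, $x_{\hat e}=1/h$ for every original element $e$, and $x=0$ elsewhere. For each $H$, its $h$ original elements together send one unit of flow to the last private vertex of $H$. The sources supply the other in-neighbours of $t_H$, as in Lemma 5. All other constraints are met by the sources alone.

Thus $\lambda\le k+2t$. As $t\to\infty$, the lower bound $th/(k+2t)$ on $K/\lambda$ tends to $h/2\ge kq/4$. ∎

## 6. Proof of Proposition 4

In a disjoint covering of an acyclic graph, every pseudotree has a unique root. For a non-sink $v$, let $\mathcal T(v)$ be the pseudotree containing its outgoing edges. Two facts follow from the definitions.

- Vertices with a common out-neighbour have different pseudotrees.
- Either $v$ is the root of $\mathcal T(v)$, or $\mathcal T(v)=\mathcal T(u)$ for some in-neighbour $u$.

**(a)** Take sources $a_0,b_0$. For $i=1,\dots,t$, add six vertices with the following in-neighbours:
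$$P_{f_i}=\{a_{i-1}\},\quad P_{g_i}=\{a_{i-1},b_{i-1}\},\quad P_{h_i}=\{b_{i-1}\},$$
$$P_{a_i}=\{f_i,g_i\},\quad P_{b_i}=\{g_i,h_i\},\quad P_{c_i}=\{f_i,h_i\}.$$
Then $n=6t+2$ and $d=\Delta=2$.

The paths $a_0f_1a_1f_2\cdots$ and $b_0h_1b_1h_2\cdots$ are disjoint. Also, $\{a_{i-1},b_{i-1}\}$ can be matched by edges to any two of $f_i,g_i,h_i$. So the two sources are identifying and $K=2$.

The vertices $f_i,g_i,h_i$ have three different pseudotrees but only two in-neighbours in total. One of them must therefore be a root. Hence $\kappa\ge t+2>n/6$.

**(b)** Take sources $s,s'$ and a vertex $w$ with $P_w=\{s\}$. For $i=1,\dots,t$, add vertices with
$$P_{f_i}=\{w,s'\},\qquad P_{g_i}=\{w,f_i\},\qquad P_{h_i}=\{s,s',f_i\}.$$
Then $n=3t+3$. The set $\{s,s',w\}$ is identifying and $d=3$, so $K=3$.

Each $f_i$ shares an out-neighbour with each of its in-neighbours, so it is a root in every covering. If $w$ is a root, its star can be merged into the star of $s$. The merging phase of [1] therefore ends with the roots $s,s',f_1,\dots,f_t$.

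None of these roots can be discarded, because only $s,s',f_i$ among them reach the three-element set $P_{h_i}$. The algorithm uses $t+2>n/3$ signals. ∎

## 7. What remains open

The exact dependence of the best approximation ratio on $\Delta$ is not determined here, particularly for small $d$. For partial measurement with unrestricted in-degree, Theorem 2 does not decide whether an $O(\log n)$ ratio is achievable.
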